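\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[breaklinks,colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\newcommand{\fF}{\mathfrak F}
\newcommand{\M}{\mathfrak M}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\begin{document}
\title{A short proof of the metric Schlichting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Ben Yaacov and Wagner, the members of a type-definable family of commensurable subsets, subgroups or subspaces in a metric structure are commensurable with an invariant type-definable one. We replace the ranks and the lattice fixed point theorem in their proof by one application of Zorn's Lemma. Vector spaces over an infinite field, to which the original argument does not apply as written, are treated separately.
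\end{abstract}
\maketitle

\section*{Introduction}

A family of subgroups whose members have uniformly finite index over one another is close to a single subgroup, fixed by all automorphisms which preserve the family. This goes back to Schlichting \cite{sch} and to Bergman and Lenstra \cite{bl}, and has analogues for sets \cite{neu} and for vector spaces \cite{wa98,kp}. For type-definable objects it is natural to ask for bounded rather than finite index. Wagner obtained such a version for hyperdefinable groups, first in simple theories \cite[Theorem 4.5.13]{wa00} and then in all theories \cite[Theorem 6.1]{wa16}. Ben Yaacov and Wagner \cite[Theorem 2.4]{bw} extended it to sets, groups and vector spaces in metric structures.

Their proof attaches a system of real-valued ranks to each of the three kinds of object, checks the axioms of a \emph{close-knit family}, and applies a fixed point theorem for semi-lattices, itself proved by two transfinite chain arguments. This note gives a proof which needs none of these. Call a set \emph{mobile} if each of its finite subsets can be moved by an automorphism into each finite intersection of members of the family. This property has finite character, so there is a maximal mobile set $B$ whose elements lie in distinct cosets of a given member $F$. The invariant subgroup is simply the intersection of the conjugates of the stabilizer of $BF$. The same argument covers sets, and vector spaces over a finite field. Passing to a deep intersection $S$ of members of the family and then to the stabilizer of $SF$ is an idea we retain from \cite{wa98,bw}; mobility takes the place of the ranks.

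Over an infinite field there is a gap in \cite{bw}: the semi-lattice used there need not have countable meets (Example \ref{ex}). The last section supplies this case, by showing that all codimensions are then finite, and uniformly so along an orbit. The first step adapts the classical proof, going back to Mackey \cite{mac}, that an infinite-dimensional Banach space has dimension at least the continuum. The second is in the spirit of Newelski's work on diameters and on minimal flows of types \cite{ne03,ne09}. We then conclude by an argument taken from Kazhdan and Polishchuk \cite{kp}, who build on \cite{bl,wa98}; it is given in full. From model theory we only assume the basics of continuous logic \cite{bbhu}.

\section{Mobile sets}

Throughout, $X$ is a type-definable set, group, or vector space over a definable field $K$, in a metric structure $\M$, and $\Gamma$ is a type-definable group acting type-definably on $X$ by automorphisms. A \emph{sub-object} of $X$ is a subset, subgroup or subspace, respectively. We fix a non-empty $\Gamma$-invariant family $\fF=\{F_a:a\in A\}$ of sub-objects which is \emph{type-definable}, in the sense that $A$ and $\{(x,a):a\in A,\ x\in F_a\}$ are. The parameters of these data are added to the language.

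Let $\tau$ be an infinite cardinal bounding the size of the language and the length of the tuples involved, and put $\lambda=2^\tau$. As in \cite{bw}, the structure $\M$ is assumed sufficiently saturated. We take it to be a monster model, $\kappa$-saturated and strongly $\kappa$-homogeneous for a strong limit cardinal $\kappa>\tau$; \emph{small} means of size less than $\kappa$. Thus projections of type-definable sets are type-definable, and an $\Aut(\M)$-invariant type-definable set is type-definable over $\emptyset$.

\begin{definition}
Let $F$ be a sub-object. A set $B\subseteq X$ is \emph{independent over $F$} if
\begin{itemize}
\item it is disjoint from $F$, in the set case;
\item its elements lie in distinct left cosets of $F$, in the group case;
\item it is linearly independent modulo $F$, in the vector space case.
\end{itemize}
For $Y\subseteq X$, let $[Y:F]$ be the size of a maximal subset of $Y$ independent over $F$. Two sub-objects $F,F'$ are \emph{commensurable} if $[F:F']$ and $[F':F]$ are small. The family $\fF$ is \emph{almost invariant} if its members are pairwise commensurable.
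\end{definition}

So $[F:F']$ is the size of $F\setminus F'$, or the index or codimension of $F\cap F'$ in $F$. We have the triangle inequality $[Y:F']\le[Y:F]+[F:F']$, with a product instead of the sum in the group case.

The group $G=\Gamma\ltimes\Aut(\M)$ generated by the two actions will always be written with $\Gamma$ as its normal factor, that is, $G=\{\gamma\sigma:\gamma\in\Gamma,\ \sigma\in\Aut(\M)\}$ with $\sigma\gamma\sigma^{-1}=\sigma(\gamma)$. It acts on $X$ (semi-linearly for vector spaces), permutes $\fF$, and preserves type-definability and the numbers $[Y:F]$. The sets $gY$ with $g\in G$ are the \emph{conjugates} of $Y$, and $Y$ \emph{moves into} $Z$ if one of them is contained in $Z$. By a \emph{finite} or \emph{small intersection} we mean the intersection of a non-empty finite or small subfamily of $\fF$.

\begin{remark}\label{bound}
If $X$ is a set or a group and $\fF$ is almost invariant, then $[F:F']\le\lambda$ for all $F,F'\in\fF$. This is the usual bound for type-definable equivalence relations. Indeed, lying in the same left coset of $F'$ (for sets: being equal or both in $F'$) is an equivalence relation on $F$ given by $\tau$ conditions. If it had more than $\lambda$ classes, the Erd\H os--Rado Theorem would give an infinite sequence whose increasing pairs all violate one condition by a fixed amount, and compactness would give $\kappa$ classes. It follows that small intersections are commensurable with the members of $\fF$, since $[F:\bigcap_{i<\mu}F_i]\le\lambda^\mu$.
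\end{remark}

\begin{definition}
A subset of $X$ is \emph{mobile} if each of its finite subsets moves into each finite intersection.
\end{definition}

Clearly subsets and conjugates of mobile sets are mobile.

\begin{lemma}\label{mobile}
\leavevmode
\begin{enumerate}
\item A small mobile set moves into every small intersection.
\item Some small intersection is mobile.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Enumerate the set as $b=(b_j)_j$, and let $\bigcap_iF_i$ be the intersection. The orbit $Gb=\{\gamma b':\gamma\in\Gamma,\ \tp(b')=\tp(b)\}$ is type-definable. By mobility, the conditions $(x_j)_j\in Gb$ and $x_j\in F_i$ for all $i,j$ are finitely satisfiable. Hence they have a common solution.

(ii) There are at most $\lambda$ types of finite tuples from $A$. Choose a small $A_0\subseteq A$ in which all of them are realized, and put $S=\bigcap_{a\in A_0}F_a$. For any $a_1,\dots,a_n\in A$ there is $\sigma\in\Aut(\M)$ with $a_1,\dots,a_n\in\sigma A_0$, and then $\sigma S\subseteq F_{a_1}\cap\dots\cap F_{a_n}$.
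\end{proof}

\section{Almost invariant families}

\begin{theorem}[{\cite[Theorem 2.4]{bw}}]\label{main}
If $\fF$ is almost invariant, then some $\Gamma$-invariant sub-object $N$ of $X$, type-definable over the same parameters as the given data, is commensurable with every member of $\fF$.
\end{theorem}
\begin{proof}
Fix $F\in\fF$. It is enough to find a $G$-invariant type-definable sub-object $N$ commensurable with $F$. Suppose first that $X$ is a set or a group. For $Y,Z\subseteq X$ we write $YZ$ for the union in the set case, and for the product in the group case.

By Zorn's Lemma there is a set $B$ which is maximal among the mobile sets independent over $F$. Each small subset of $B$ lies in a conjugate of $F$ by Lemma \ref{mobile}(i), so $|B|\le\lambda$ by Remark \ref{bound}. Take a mobile small intersection $S$. As $B$ moves into $S$, we may replace $S$ by a conjugate and assume $B\subseteq S$.

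Let $S'$ be any conjugate of $S$ which contains $B$. If there were $x\in S'\setminus BF$, then $B\cup\{x\}$ would be mobile and independent over $F$, contrary to maximality. Hence
\begin{equation}\label{eq:max}
S'F=BF=SF.
\end{equation}
Put $H=SF$ in the set case. In the group case let $H$ be the subgroup
\[
\{x\in X:xSF=SF\}=\{x\in X:xB\cup x^{-1}B\subseteq SF\}.
\]
In both cases $H$ is type-definable and contained in $BF$, so $[H:F]\le\lambda$. By \eqref{eq:max}, every conjugate of $S$ which contains $B$ is contained in $H$. Now if $(S_i)_i$ is a small family of conjugates of $S$, then $B$ moves into $\bigcap_iS_i$, so there is one $g\in G$ with $B\subseteq gS_i$ for all $i$. Therefore
\begin{equation}\label{eq:move}
\text{the union of any small family of conjugates of $S$ moves into $H$.}
\end{equation}

We claim that the union $U$ of \emph{all} conjugates of $S$ is contained in $H$. By \eqref{eq:move}, each small subset of $U$ lies in some $gH$. As $[gH:gF]$ and $[gF:F]$ are at most $\lambda$, so is $[gH:F]$; thus $[U:F]\le\lambda$. Since $[F:S]$ is small, so is $[U:S]$, and $U\subseteq CS$ for some small $C\subseteq U$. By \eqref{eq:move} again, there is $g\in G$ with $g(C\cup S)\subseteq H$. But $U$ is $G$-invariant, so
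\[
U=gU\subseteq(gC)(gS)\subseteq H,
\]
as claimed.

It follows that the $G$-invariant sub-object $N=\bigcap_{g\in G}gH$ satisfies $S\subseteq N\subseteq H$, and is thus commensurable with $F$. Write $H=DS$ with $D$ small, and for each $d\in D\setminus N$ choose a conjugate $H_d$ of $H$ which omits $d$. As all conjugates of $H$ contain $S$, we have $N=H\cap\bigcap_dH_d$. So $N$ is type-definable.

If $X$ is a vector space over a finite field, small codimension is the same as small index, and we apply the above to the additive group. Then $H=S+F$ is a subspace, and hence so is $N$. Infinite fields are the subject of the next section.
\end{proof}

\begin{remark}
Hyperimaginaries of a classical structure can be viewed as tuples of metric imaginaries. As observed in \cite{bw}, Theorem \ref{main} therefore includes the corresponding statement for hyperdefinable families.
\end{remark}

\section{Infinite fields}

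From now on $X$ is a vector space and $K$ is infinite. Small intersections may then be too thin.

\begin{example}\label{ex}
In a classical structure, let $X$ be an infinite-dimensional definable vector space with a definable non-degenerate symmetric bilinear form. The subspaces $F_a=a^\perp$ for $a\in X$ have codimension at most one. If $a_0,a_1,\dots$ are linearly independent, then $X/\bigcap_nF_{a_n}\cong K^\omega$ by saturation. This space has dimension at least $|K|\ge\kappa$, as the vectors $(t^n)_{n<\omega}$ for $t\in K$ are linearly independent. So the $F_{a_n}$ have no lower bound among the subspaces commensurable with them, whereas the proof in \cite{bw} requires this semi-lattice to have countable meets.
\end{example}

We shall show that finite intersections suffice.

\begin{lemma}\label{finite}
If $W\le V$ are type-definable subspaces of $X$ and $[V:W]$ is small, then it is finite.
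\end{lemma}
\begin{proof}
A \emph{neighbourhood} is a set $O=\{x\in V:\varphi(x)<\varepsilon\}$, where $\varepsilon>0$ and $\varphi$ is a $[0,1]$-valued formula with parameters which vanishes on $W$. A finite tuple from $V$ \emph{meets} $O$ if some non-trivial linear combination of its entries lies in $O$. As $V\setminus O$ is type-definable and we may quantify over the definable set $K$, failing to meet $O$ is a type-definable condition. Hence for any sequence $(O_k)_{k<\omega}$ of neighbourhoods,
\begin{equation}\label{eq:meet}
\text{there is $\ell$ such that every $\ell$-tuple from $V$ has, for some $k$, a $k$-subtuple meeting $O_k$.}
\end{equation}
Otherwise compactness would give $\kappa$ vectors of $V$ independent over $W$.

Suppose $[V:W]$ is infinite. Applying \eqref{eq:meet} to a constant sequence and to $\ell$ vectors independent over $W$, we see that every neighbourhood contains a vector outside $W$. Starting from $O_0=V$, choose inductively $v_n\in O_n\setminus W$ and a neighbourhood $O_{n+1}$ with
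\begin{equation}\label{eq:nbhd}
KO_{n+1}+KO_{n+1}+KO_{n+1}\subseteq O_n\setminus\{v_n\}.
\end{equation}
This is possible by compactness, since the subspace $W$ is disjoint from the type-definable set $(V\setminus O_n)\cup\{v_n\}$. The $O_n$ decrease, and by induction on the number of terms every finite sum $\sum_{m>n}\eta_mv_m$ lies in $O_n$. Consequently a finite sum $x=\sum_{m\ge n}\eta_mv_m$ with $\eta_n\ne0$ lies outside $O_{n+1}$, for otherwise the equation $\eta_nv_n=x-\eta_{n+1}v_{n+1}-\sum_{m>n+1}\eta_mv_m$ would contradict \eqref{eq:nbhd}.

Take $\ell$ as in \eqref{eq:meet} for this sequence, pick distinct $t_1,\dots,t_\ell\in K$, and put $w_i=\sum_{m<\ell}t_i^mv_m$. By Vandermonde's determinant, a non-trivial combination of $k$ of the $w_i$ has its first non-zero coefficient at some $v_n$ with $n<k$. So it lies outside $O_{n+1}\supseteq O_k$, contradicting \eqref{eq:meet}.
\end{proof}

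\begin{lemma}\label{uniform}
If $\fF$ is almost invariant and $F\in\fF$, there is $n<\omega$ with $[gF:F]\le n$ for all $g\in G$.
\end{lemma}
\begin{proof}
By Lemma \ref{finite}, $[F':F'']$ is finite for all $F',F''\in\fF$. Indexing $\gamma F_a$ by the pair $(\gamma,a)$, we may assume that $\Gamma$ acts type-definably on $A$, and that $F_{ga}=gF_a$ for all $g\in G$. Then $G$ acts by homeomorphisms on the compact space $P$ of complete types over $\M$ which concentrate on $A$.

For $p\in P$ and $F'\in\fF$, let $r_p(F')$ be the supremum of the lengths of the finite tuples $y$ from $F'$ which are independent over $F_c$ when $c$ realizes $p$ over $y$. Dependence of $y$ over $F_c$ is a type-definable condition on $(y,c)$, so the sets $P_j=\{p:r_p(F)\le j\}$ are closed. Also $r_{gp}(gF')=r_p(F')$.

Write $F=F_b$. If $c$ realizes $p$ over $b$, the integer $k_p=\max\{[F:F_c],[F_c:F]\}$ depends only on $p$, by homogeneity. Taking $c$ to realize $p$ over $b$ and the finitely many vectors under consideration, we obtain the triangle inequalities
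\begin{equation}\label{eq:tri}
r_p(F)\le k_p,\qquad r_p(F)\le[F:F']+r_p(F'),\qquad[F':F]\le r_p(F')+k_p.
\end{equation}

Let $Z$ be a minimal non-empty closed $G$-invariant subset of $P$. By the first inequality the $P_j$ cover $Z$, so by Baire's Theorem some $P_j\cap Z$ has non-empty interior in $Z$. By minimality the translates of this interior cover $Z$, and by compactness $Z\subseteq g_1P_j\cup\dots\cup g_sP_j$ for some $g_i\in G$. If $p\in g_iP_j$ then $r_p(g_iF)\le j$. So the second inequality gives $r_p(F)\le j'=j+\max_i[F:g_iF]$ for all $p\in Z$. Now fix $p\in Z$. By the third inequality, every $g\in G$ satisfies
\[
[gF:F]\le r_p(gF)+k_p=r_{g^{-1}p}(F)+k_p\le j'+k_p.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We argue as in \cite[Theorem A]{kp}. By Lemma \ref{uniform} we have $[gF:g'F]\le n$ for all $g,g'\in G$. For an intersection $T$ of finitely many conjugates of $F$ put $m(T)=\max_{g\in G}[T:gF]\le n$, and choose such an intersection $S$ with $m(S)$ least.

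Let $S_1,\dots,S_k$ be conjugates of $S$, and $T=\bigcap_iS_i$. There is $g\in G$ with $[T:gF]\ge m(S)\ge[S_i:gF]$ for all $i$. Hence $S_i\subseteq T+gF$ for all $i$, and
\[
[S_1+\dots+S_k:F]\le[T:F]+[gF:F]\le2n.
\]
So the $G$-invariant subspace $N=\sum_{g\in G}gS$ has $[N:F]\le2n$. Since $[F:S]$ is finite, $N$ is the sum of $S$ and a finite-dimensional subspace. It is thus type-definable and commensurable with $F$.
\end{proof}

\end{document}
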